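# Necessary and Sufficient Origins of Dielectric Relaxation in Systems with Arbitrary Cooperative Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlated-cluster scheme of Jonscher, Jurlewicz and Weron yields the empirical relaxation laws when its three inputs are independent, identically distributed (i.i.d.) sequences with finite means or power tails. This leaves open whether the power laws are explained or merely assumed. We make no assumption on tails, and we allow the sizes of the cooperative regions to have an arbitrary joint distribution. We show that the mere existence of a macroscopic response forces the dipole rates, the cluster sizes and the cooperative regions each to obey a scaling law. This gives necessary and sufficient conditions for a response, a complete list of the possible responses, and a proof that the response determines all the scaling data. For i.i.d. regions, Jonscher's energy criterion follows at the mesoscopic and macroscopic levels, apart from one borderline case. No arrangement of regions gives the atypical two-power-law responses, but suitable ones give flat loss.

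## 1. Introduction.

The relaxation function $\phi(t)$ of a disordered dielectric is seldom the Debye exponential. Data are usually fitted with the Kohlrausch–Williams–Watts (KWW) function $\exp(-(\omega_pt)^\alpha)$, or with the Havriliak–Negami (HN) susceptibility

$$\chi'(\omega)-i\chi''(\omega)\propto-\int_0^\infty e^{-i\omega t}\,d\phi(t)=\bigl(1+(i\omega/\omega_p)^\alpha\bigr)^{-\gamma},\qquad 0<\alpha,\gamma\le1. \tag{1}$$

The latter contains the Cole–Cole (CC, $\gamma=1$) and Cole–Davidson (CD, $\alpha=1$) laws. All these non-Debye forms satisfy Jonscher's energy criterion

$$\chi''(\omega)/\chi'(\omega)\to\cot(n\pi/2)\quad\text{as }\omega\to\infty,\qquad 0<n<1. \tag{2}$$

Jonscher, Jurlewicz and Weron [1], building on [2,3], traced these laws to three random quantities: the rates $\beta_i$ of the active dipoles, the sizes $N_i$ of the clusters around them, and the sizes $M_j$ of the cooperative regions. Their Table 2 gives, for each law, sufficient conditions on three i.i.d. sequences; the limit theorem is treated in [4]. Later work added an undershooting rule for the atypical responses and related the scheme to anomalous diffusion [5–7].

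As far as we know, all these derivations start from assumed tails and independent regions. Two questions therefore remain. Could other microscopic statistics give the same laws? And does anything survive when the regions influence one another or are nested in larger structures?

This paper answers both. For an arbitrary sequence $(M_j)$, Theorem 1 shows that a macroscopic response exists exactly when each of the three inputs obeys a scaling law. Every response then has the form

$$\phi(t)=\bigl\langle\exp\bigl(-(\omega_pt)^\alpha H_\lambda\,e^{UD}\bigr)\bigr\rangle,$$

where $H_\lambda$ is a Mittag-Leffler variable, $U$ is uniform on $(0,1)$, $D\ge0$ is arbitrary, and the three are independent.

The sufficiency half is the familiar transfer argument. The new content is the necessity half, which must exclude that irregularities of one input are cancelled by another. The converses of Darling–Kac [8] and Dynkin–Lamperti [9, §8.6] concern a single renewal structure. Inverse transfer theorems [10,11] assume a limit law for the sequence with non-random index. Here no component is assumed to converge, and the regions have no renewal structure. The description of the factor $e^{UD}$ is the analogue of a result of Pitman and Yor on self-similar random sets [12].

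Section 2 defines the scheme and gives preliminary bounds. Section 3 shows how scale invariance arises. Section 4 proves the theorem and applies it to the empirical laws. Conclusions are drawn in Section 5.

## 2. The scheme and its relaxation function

We write $\langle\cdot\rangle$ for the mean and $\Rightarrow$ for convergence in distribution. The relation $f\asymp g$ means that $f/g$ lies between positive constants, and $\mathcal E$ is a standard exponential variable independent of everything else. We use the continuity theorem in this form: uniformly bounded monotone functions whose Laplace transforms converge also converge at the continuity points of the limit.

**(i)** Let $(\beta_i)$, $(N_i)$ and $(M_j)$ be three mutually independent sequences.

- The $\beta_i\ge0$ are i.i.d. and not almost surely zero.
- The $N_i$ are i.i.d. positive integers.
- The $M_j$ are positive integers with *any* joint distribution.

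Call the sums $M_1+\dots+M_l$ *boundaries*, and let $R(x)$ be the first boundary greater than $x$. The function $R$ is nondecreasing, and

$$R(x')=R(x)\quad\text{whenever }x\le x'<R(x). \tag{3}$$

As in [2–4], a system of size $N$ has $K(N)$ active dipoles, and the regions covering them contribute $\nu_N$ rates:

$$K(u)=\min\{k:N_1+\dots+N_k>u\},\qquad \nu_N=R(K(N)),\qquad \tilde\beta_N=\frac1{A_N}\sum_{i=1}^{\nu_N}\beta_i .$$

Here the $A_N>0$ are constants. Put

$$\psi(t)=-\log\langle e^{-t\beta_1}\rangle,\qquad \Lambda(q)=-\log\langle e^{-qN_1}\rangle,\qquad c_N=1/\Lambda(1/N).$$

Both functions are concave and increasing and vanish at $0$. Any such function $f$ satisfies

$$\min(1,s)\le f(sx)/f(x)\le\max(1,s). \tag{4}$$

In particular $c_{2N}\le2c_N$ and $c_{N+1}/c_N\to1$, while $c_N\to\infty$. The relaxation function is

$$\phi_N(t)=\langle e^{-t\tilde\beta_N}\rangle=\bigl\langle\exp\bigl(-\nu_N\psi(t/A_N)\bigr)\bigr\rangle .$$

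We say that the system has the *macroscopic response* $\phi$ if, for some constants with $A_{N+1}/A_N\to1$, we have $\phi_N\to\phi$ with $\phi(0+)=1$ and $\phi(\infty)=0$. Equivalently, $\tilde\beta_N$ has a limit in distribution that is positive and finite. The convergence is then uniform in $t$, and $\phi$ is strictly decreasing.

The condition on $A_N$ is automatic if $R(k+1)/R(k)\to1$ in probability. Indeed, $K(N+1)-K(N)\le1$ then gives $\nu_{N+1}/\nu_N\to1$ in probability. Hence $\phi_{N+1}(t)-\phi_N(tA_N/A_{N+1})\to0$, which forces $A_{N+1}/A_N\to1$. This covers all i.i.d. regions. If $\langle M_1\rangle<\infty$, then $R(k)/k\to1$ almost surely. Otherwise $\Pr(R(k+1)\ne R(k))\to0$ by the renewal theorem.

**(ii)** For $0\le\lambda\le1$, let $H_\lambda$ be the Mittag-Leffler variable [9,13]:

$$\langle H_\lambda^z\rangle=\Gamma(1+z)/\Gamma(1+\lambda z),\qquad z>-1 .$$

Thus $H_1=1$ and $H_0$ is exponential. The following facts are classical.

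**Lemma 1.** *The variables $K(N)/c_N$ are tight in $(0,\infty)$, and $\Pr(K(N)\le xc_N)\le2x$. If $c_N\Lambda(q/N)\to q^\lambda$ for all $q>0$ along some sequence of sizes, then $K(N)/c_N\Rightarrow H_\lambda$ along it.*

*Proof.* Let $T_k=N_1+\dots+N_k$. Markov's inequality for $e^{-T_k/N}$ and for $1-e^{-T_k/N}$ gives

$$\Pr(K(N)>k)\le e^{1-k/c_N},\qquad \Pr(K(N)\le k)\le2k/c_N .$$

Also $\Pr(T_k\le N\mathcal E/q)=e^{-k\Lambda(q/N)}$, that is,

$$K(N\mathcal E/q)\overset d=\lceil\mathcal E/\Lambda(q/N)\rceil . \tag{5}$$

Hence $\int_0^\infty qe^{-qu}\langle e^{-sK(uN)/c_N}\rangle\,du\to q^\lambda/(q^\lambda+s)$. The limit is the same transform of $\langle\exp(-su^\lambda H_\lambda)\rangle$, so the continuity theorem applies at $u=1$. ∎

**(iii)** The existence of a response already limits how far the regions can reach.

**Lemma 2.** *If a macroscopic response exists, then $A_N$ may be taken nondecreasing, and:*

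*(A) $c_N\psi(1/A_N)\asymp1$, and both $\nu_N/c_N$ and $R(x)/x$ are tight as $N,x\to\infty$;*

*(B) for some $t_0>1$, $\psi(t_0s)\ge2\psi(s)$ for all small $s$;*

*(C) $A_{2N}/A_N$ is bounded.*

*Proof.* The sums $\sum_{i\le\nu_N}\beta_i$ increase to infinity. So the constants defined for large $N$ by $\phi_N(1)=\phi(1)$ are nondecreasing and unbounded. They are asymptotic to the original constants, and we use them from now on.

Put $\rho_N=1/\psi(1/A_N)$. This sequence increases to infinity, and $\rho_{N+1}/\rho_N\to1$. By (4), $\phi_N(t)\le\langle e^{-t\nu_N/\rho_N}\rangle$ for $t\le1$, and the reverse inequality holds for $t\ge1$. Therefore $\nu_N/\rho_N$ is tight in $(0,\infty)$. Since $\nu_N>K(N)$, Lemma 1 shows that $\rho_N/c_N$ is bounded below.

Suppose that $\rho_N/c_N\to\infty$ along a subsequence. Choose $N'\le N$ with $\rho_{N'}\sim\sqrt{\rho_Nc_N}$. With probability tending to one, $K(N')\le K(N)<\nu_{N'}$, and then $\nu_N=\nu_{N'}$ by (3). Thus $\nu_N/\rho_N\to0$ in probability, a contradiction. Hence $\rho_N\asymp c_N$.

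Given a large $x$, choose $N$ with $c_N\sim8x$. Then $\Pr(K(N)>x)\ge1/2$, and independence gives $\Pr(R(x)>y)\le2\Pr(\nu_N>y)$. This proves (A).

Choose $t_0>1$ with $\phi(t_0)<\liminf\langle e^{-3\nu_N/\rho_N}\rangle$. Then $\psi(t_0/A_N)\ge3\psi(1/A_N)$ for large $N$, and $A_{N+1}/A_N\to1$ gives (B). Finally, $\rho_{2N}/\rho_N$ is bounded by (A), so (B) gives (C). ∎

## 3. Origins of the scale invariance

Throughout this section a macroscopic response $\phi$ is assumed to exist. The relaxation function of a system with a prescribed number of active dipoles is

$$g_N(x,t)=\bigl\langle\exp\bigl(-R(xc_N)\psi(t/A_N)\bigr)\bigr\rangle .$$

We show that in the limit it depends on a single combination of $x$ and $t$.

**Proposition.** *Every sequence of sizes tending to infinity has a subsequence along which, for all $q,x,t>0$,*

$$c_N\psi(t/A_N)\to\Psi(t),\qquad c_N\Lambda(q/N)\to q^\lambda,\qquad g_N(x,t)\to G(xt^\alpha).$$

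*Here $0<\alpha\le1$, $0\le\lambda\le1$, $\Psi$ increases continuously from $0$ to $\infty$, and $G$ decreases continuously from $1$ to $0$.*

The proof occupies parts (i)–(v).

**(i) Comparing systems of different sizes.** By (4), Lemma 2 and Helly's theorem, we may pass to a subsequence along which $c_N\psi(t/A_N)\to\Psi(t)$, and $R(xc_N)/c_N\Rightarrow Y(x)$ for all but countably many $x$. The function $\Psi$ is positive and concave, and $\Psi(t_0t)\ge2\Psi(t)$. So $\Psi(0+)=0$, and $\Psi$ grows at least like a positive power and at most linearly.

Let $g(x,t)=\langle e^{-Y(x)\Psi(t)}\rangle$, made right-continuous in $x$. Since $Y(x)\ge x$ and $Y(x)/x$ is tight uniformly in $x$, we have $g(0+,t)=1$ and

$$\tfrac12e^{-Cx\Psi(t)}\le g(x,t)\le e^{-x\Psi(t)} . \tag{6}$$

Thus $g(x,t)=\Pr(\xi_t>x)$ for a positive variable $\xi_t$ with exponential moments. Its moments are continuous in $t$ and satisfy

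$$\mu_j(t):=\langle\xi_t^j\rangle\asymp\Psi(t)^{-j},\qquad t>0. \tag{7}$$

For each $\sigma>0$, choose sizes $N^\sigma$ with $A_{N^\sigma}/A_N\to\sigma$, taking $N^1=N$. Pass to a further subsequence, which may depend on $\sigma$ and does not alter $\Psi$ or $g$, so that

$$c_N\Lambda(q/N^\sigma)\to\Phi_\sigma(q),\qquad A_{\lfloor uN^\sigma\rfloor}/A_N\to a_\sigma(u).$$

The function $a_\sigma$ is nondecreasing and right-continuous, and the second limit holds at its continuity points. Lemma 2 gives $a_\sigma(1-)\le\sigma\le a_\sigma(1)$ and, with constants independent of $\sigma$,

$$\Phi_\sigma(1)\asymp\Psi(1/\sigma),\qquad C^{-1}\min(1,u)^\kappa\le a_\sigma(u)/\sigma\le C\max(1,u)^\kappa . \tag{8}$$

Average $g_N(K(uN^\sigma)/c_N,t)$ over the cluster sizes and over $u=\mathcal E/q$. For fixed $u$ the first average tends to $\phi(a_\sigma(u)t)$. By (5), the full average tends to $\Pr(\xi_t>\mathcal E/\Phi_\sigma(q))$. We obtain the basic identity

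$$\int_0^\infty e^{-qu}\phi(a_\sigma(u)t)\,du=\frac{1-\langle e^{-\Phi_\sigma(q)\xi_t}\rangle}{q}. \tag{9}$$

The same $\phi$ and the same $\xi_t$ occur for every $\sigma$.

**(ii) Two alternatives.** Let $\mathcal L$ be the set of pointwise limit points of $q\mapsto\Lambda(q/u)/\Lambda(1/u)$ as $u\to\infty$. It is compact, it is invariant under $\Phi\mapsto\Phi(r\,\cdot)/\Phi(r)$, and it contains every $\Phi_\sigma/\Phi_\sigma(1)$.

Since $\Lambda(q)\sim1-\langle e^{-qN_1}\rangle$ as $q\to0$, its members are limits of Bernstein functions, hence Bernstein functions [14, Ch. 3]. That is,

$$\Phi(q)/q=d+\int_0^\infty e^{-qu}b(u)\,du ,$$

with $d\ge0$ and $b\ge0$ nonincreasing. Each member of $\mathcal L$ arises as $\Phi_1$ for some sequence of sizes.

If $\Phi_1(q)=q$, inversion of (9) gives $\phi(a_1(u)t)=g(u,t)\le e^{-u\Psi(t)}$ for almost every $u$. Then $\phi$ decays faster than any power.

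If $\Phi_1$ is not linear, then $b\not\equiv0$. Divide (9) by $\mu_1(t)$ and let $t\to\infty$. By (7), the right side tends to $\Phi_1(q)/q$. So the measures $\phi(a_1(u)t)\,du/\mu_1(t)$ converge vaguely to $b(u)\,du$ on $(0,\infty)$. Hence $\phi(t)\ge\mathrm{const}/t$ for large $t$.

These two behaviours exclude each other. Therefore either $\mathcal L$ consists of the linear function alone, or it does not contain that function.

**(iii) The linear case.** Here $\lambda=1$, and $K(N)/c_N\to1$ in probability. For each $\sigma$ we have $\nu_{N^\sigma}/c_N\Rightarrow W_\sigma$, where

$$\langle e^{-W_\sigma\Psi(t)}\rangle=\phi(\sigma t).$$

Let $v(\sigma)$ be the essential infimum of $W_\sigma$. Since $\nu_{N^\sigma}>K(N^\sigma)$,

$$v(\sigma)\ge\limsup c_{N^\sigma}/c_N\asymp1/\Psi(1/\sigma). \tag{10}$$

As $t\to\infty$, $-\log\phi(\sigma t)\sim v(\sigma)\Psi(t)$. Hence $v(\sigma)/v(1)=\lim_t\log\phi(\sigma t)/\log\phi(t)$ is monotone and multiplicative, so $v(\sigma)=v(1)\sigma^\alpha$. We have $\alpha>0$ by (10), and $\alpha\le1$ by concavity of $-\log\phi$.

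Let $\sigma'<\sigma$, and suppose that $\liminf c_{N^\sigma}/c_N<v(\sigma')$. Along a subsequence, $K(N^{\sigma'})\le K(N^\sigma)<\nu_{N^{\sigma'}}$ with probability tending to one. By (3), $W_\sigma$ and $W_{\sigma'}$ then have the same law. This is impossible because $\phi$ is strictly decreasing.

Letting $\sigma'\uparrow\sigma$ and using (10), we get $c_{N^\sigma}/c_N\to v(1)\sigma^\alpha$. Taking $\sigma=1$ gives $v(1)=1$. Thus $K(N^\sigma)/c_N\to\sigma^\alpha$ in probability, and monotonicity gives $g_N(x,t)\to\phi(x^{1/\alpha}t)$. This proves the Proposition in the linear case.

**(iv) The nonlinear case: moments.** Now suppose that $\mathcal L$ does not contain the linear function. Every member has $d=0$, since otherwise its rescalings would tend to the linear function as $r\to\infty$. We prove the following.

**Claim.** *There is $\alpha\in(0,1]$ such that, for each $j\ge1$, either $\mu_j(t)=\mu_j(1)t^{-j\alpha}$ for all $t>0$, or $\Phi_1(q)^j/q$ is a polynomial.*

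Fix $j$ and an integer $p\ge\max(1,\kappa(j+1))$. Put $w_q(du)=u^pe^{-qu}du$. For $i\le j$, define

$$k_{i,\sigma}(q)=\frac{(-1)^{i-1}}{i!}\Bigl(-\frac{d}{dq}\Bigr)^p\frac{\Phi_\sigma(q)^i}{q},\qquad I_{i,\sigma}(q,t)=\int\mu_i(a_\sigma(u)t)\,w_q(du).$$

The integrals are finite and positive by (4), (7) and (8).

On the disc $|z-q|\le q/2$, a Bernstein function satisfies $\operatorname{Re}\Phi(z)\ge0$ and $|\Phi(z)|\le3\Phi(q)$. For $\operatorname{Re}y\ge0$, the Taylor remainder of $e^{-y}$ after order $l$ is at most $|y|^{l+1}/(l+1)!$ in modulus. Differentiate (9) $p$ times and apply Cauchy's estimate to the remainder. For $l\le j$, uniformly in $\sigma,q,t$, this gives

$$\int\phi(a_\sigma(u)t)\,w_q(du)=\sum_{i=1}^lk_{i,\sigma}(q)\mu_i(t)+O\!\left(q^{-p-1}\frac{\Phi_\sigma(q)^{l+1}}{\Psi(t)^{l+1}}\right). \tag{11}$$

The same estimate gives $|k_{i,\sigma}(1)|\le C\Phi_\sigma(1)^i$.

We also have $k_{1,\sigma}(q)=\int b_\sigma\,dw_q>0$, where $b_\sigma$ is the function $b$ belonging to $\Phi_\sigma$. By Vitali's theorem, derivatives at $q=1$ are continuous functionals on the compact set $\mathcal L$. Therefore $k_{1,\sigma}(1)\asymp\Phi_\sigma(1)$, uniformly in $\sigma$.

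The key step is to compare a fixed system with a much larger one. Fix $\sigma,q,t$ and let a second parameter $r$ tend to infinity. Put

$$\delta=1/\Psi(r),\qquad \varepsilon=\Phi_r(1).$$

Both tend to zero. By (4), (7) and (8), $\int\Psi(a_r(v)t)^{-i}w_1(dv)\asymp\delta^i$ for $i\le j+1$. In particular, $I_{i,r}(1,t)\asymp\delta^i$. Evaluate

$$\iint\phi\bigl(a_\sigma(u)\,a_r(v)\,t\bigr)\,w_q(du)\,w_1(dv)$$

by (11), once with the $u$-integration first and once with the $v$-integration first. Subtracting the results eliminates $\phi$:

$$\sum_{i=1}^l\Delta_i=O(\delta^{l+1}+\varepsilon^{l+1}),\qquad \Delta_i=k_{i,\sigma}(q)I_{i,r}(1,t)-k_{i,r}(1)I_{i,\sigma}(q,t). \tag{12}$$

The two terms of $\Delta_1$ have exact orders $\delta$ and $\varepsilon$. So (12) with $l=1$ gives $\delta\asymp\varepsilon$.

We show by induction on $l\le j$ that $\Delta_l=0$ for all $\sigma,r,q,t$. Assume this for smaller indices, so that $\Delta_l=O(\delta^{l+1})$. Choose a sequence $r\to\infty$ along which $k_{l,r}(1)/\delta^l$ has a limit $k_*$. Then, for all $\sigma,q,t$,

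$$k_{l,\sigma}(q)\,I_{l,r}(1,t)/\delta^l\to k_*I_{l,\sigma}(q,t).$$

If $k_*=0$, then $k_{l,\sigma}\equiv0$ for every $\sigma$. Thus $\Delta_l=0$, and $\Phi_1(q)^l/q$ is a polynomial. This cannot happen for $l=1$.

If $k_*\ne0$, then $k_{l,\sigma}(q)\ne0$, and $I_{l,r}(1,t)/\delta^l$ has a limit $J(t)>0$. Hence

$$I_{l,\sigma}(q,t)=k_{l,\sigma}(q)J(t)/k_*\qquad\text{for all }\sigma,q,t. \tag{13}$$

Substitution again gives $\Delta_l=0$, which completes the induction.

It remains to show that (13) makes $\mu_l$ a power. By uniqueness of Laplace transforms in $q$, and by right-continuity, $\mu_l(a_\sigma(u)t)/J(t)$ does not depend on $t$. Consider the set of $z>0$ for which $\mu_l(zt)/\mu_l(t)$ does not depend on $t$. It is a closed multiplicative group, and it contains every ratio $a_{\sigma'}(u')/a_\sigma(u)$. We check that it is all of $(0,\infty)$.

If every $\Phi_\sigma$ is constant, (9) shows that every $a_\sigma$ is constant. Then $a_\sigma\equiv\sigma$, and all ratios occur.

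Otherwise, take a nonconstant $\Phi_\sigma$. Let $Z$ be the driftless, possibly killed, subordinator with this exponent, independent of $\xi_1$. Identity (9) says that

$$\phi(a_\sigma(u))=\Pr(Z(\xi_1)>u).$$

Let $u_0>0$ lie in the support of the Lévy measure of $Z$. For every $x>0$, the support of $Z(x)$ contains all positive multiples of $u_0$ [15, §24]. Hence the ratios

$$z_h=a_\sigma\bigl((h+\tfrac12)u_0\bigr)\big/a_\sigma\bigl((h-\tfrac12)u_0\bigr),\qquad h=1,2,\dots,$$

all exceed $1$. By (8), $z_1\cdots z_h=O(h^\kappa)$, so $\inf_hz_h=1$. The group is therefore not discrete, and so it equals $(0,\infty)$.

Thus $\mu_l$ is a power. For $l=1$, write $\mu_1(t)=\mu_1(1)t^{-\alpha}$. By (7), $\Psi(t)\asymp t^\alpha$. So $0<\alpha\le1$, and the exponent of $\mu_l$ is $-l\alpha$. The Claim follows.

**(v) The nonlinear case: distributions.** Let $\mathcal J$ be the set of $j$ for which $\Phi_1^j/q$ is a polynomial. Put

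$$f(z)=\langle e^{-zt^\alpha\xi_t}\rangle-\langle e^{-z\xi_1}\rangle .$$

By (6), $f$ is analytic and bounded on a half-plane $\operatorname{Re}z>-\eta$, with $\eta>0$. By the Claim, its Taylor series at $0$ contains only powers $z^j$ with $j\in\mathcal J$. If $\mathcal J$ is empty, then $f=0$.

Otherwise, let $j_0=\gcd\mathcal J$. The function $\Phi_1^{j_0}$ is rational and has a polynomial power, so it is a polynomial. If $j_0=1$, then $\Phi_1$ is a polynomial Bernstein function vanishing at $0$. It is then linear, which is excluded. So $j_0\ge2$.

Near $0$, the function $f$ is invariant under rotation by $2\pi/j_0$. The rotated half-planes cover $\mathbb C$, and their pairwise intersections are convex and contain $0$. Thus $f$ extends to a bounded entire function, and again $f=f(0)=0$.

We have shown that $\xi_t\overset d=t^{-\alpha}\xi_1$. Hence $g(x,t)=G(xt^\alpha)$ with $G(x)=\Pr(\xi_1>x)$. Continuity of $g$ in $t$ makes $G$ continuous, so $g_N(x,t)$ converges for every $x$.

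Write $\Phi=\Phi_1$, $a=a_1$ and $F(y)=1-\langle e^{-y\xi_1}\rangle$. Identity (9) now reads

$$\langle\phi(a(\mathcal E/q)t)\rangle=F(\Phi(q)t^{-\alpha}).$$

Multiply by $t^{s-1}$, where $0<s<\alpha$, and integrate over $t$. The right side is integrable because $F(y)\le\min(1,Cy)$. It follows that

$$\bigl\langle\bigl(a(\mathcal E/q)\Phi(q)^{1/\alpha}\bigr)^{-s}\bigr\rangle$$

is finite and independent of $q$. So the law of $a(\mathcal E/q)\Phi(q)^{1/\alpha}$ is independent of $q$.

Two nondecreasing right-continuous functions of $\mathcal E$ with the same law coincide. Since $\Phi(1)=1$, we obtain $a(u/q)\Phi(q)^{1/\alpha}=a(u)$ for all $u,q>0$. Thus $\Phi$ is multiplicative, and $\Phi(q)=q^\lambda$ with $0\le\lambda<1$. The Proposition is proved. ∎

## 4. Foundations of the empirical responses

**Theorem 1.** *The system has a macroscopic response if and only if all three of the following conditions hold:*

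*(a) $\psi$ is regularly varying at $0$ with index $\alpha\in(0,1]$;*

*(b) $\Lambda$ is regularly varying at $0$ with index $\lambda\in[0,1]$;*

*(c) $R(x)/x\Rightarrow V$ as $x\to\infty$, for some finite random variable $V$.*

*In that case $c_N\psi(1/A_N)\to\omega_p^\alpha$ for some $\omega_p>0$, and*

$$\phi(t)=\bigl\langle\exp\bigl(-(\omega_pt)^\alpha H_\lambda V\bigr)\bigr\rangle, \tag{14}$$

*with $H_\lambda$ and $V$ independent. The function $\phi$ determines $\alpha$, $\lambda$, $\omega_p$ and the law of $V$. The possible laws of $V$ are exactly those of $e^{UD}$, where $U$ is uniform on $(0,1)$ and $D\in[0,\infty)$ is an arbitrary independent variable.*

Conditions (a) and (b) can be read in terms of tails, by Karamata's Tauberian theorem [9, §8.1]. An index $\rho<1$ means that the tail is $x^{-\rho}$ times a slowly varying function. The index $1$ means that the truncated mean is slowly varying, which includes the case of a finite mean.

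*Proof. Sufficiency.* Choose $A_N$ with $c_N\psi(1/A_N)=\omega_p^\alpha$. By (a), $A_{N+1}/A_N\to1$ and $c_N\psi(t/A_N)\to(\omega_pt)^\alpha$. Lemma 1, condition (c) and independence give $\nu_N/c_N\Rightarrow H_\lambda V$. This yields (14).

*Possible laws of $V$.* Let $h(z)=\Pr(\log V>z)$. At continuity points, $h(z)-h(z+w)$ is the limiting probability that $(x,xe^z]$ contains no boundary while $(xe^z,xe^{z+w}]$ contains one. Extend the first interval leftwards to $xe^{-y}$. The event shrinks, and its limiting probability becomes $h(z+y)-h(z+y+w)$. Thus $h$ is convex on $[0,\infty)$. Khinchin's representation of unimodal laws [13, V.9] gives $\log V\overset d=UD$. In particular, $\operatorname{ess\,inf}V=1$.

Conversely, take as boundaries the distinct numbers $\lceil e^{(U+l)D}\rceil$, $l\ge0$, when $D>0$, and all positive integers when $D=0$. Given $D>0$, the overshoot of $\log x$ by the lattice $(U+\mathbb Z)D$ is uniform on $(0,D)$. So $R(x)/x\Rightarrow e^{UD}$.

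*Uniqueness.* Suppose (14) holds with $\operatorname{ess\,inf}V=1$. For $0<z<1$,

$$\int_0^\infty t^{\alpha z-1}\phi(t)\,dt=\frac{\Gamma(z)\Gamma(1-z)}{\alpha}\cdot\frac{\langle(\omega_p^\alpha V)^{-z}\rangle}{\Gamma(1-\lambda z)} .$$

If $\lambda<1$, then $\alpha$ is the supremum of those $s$ for which $\int t^{s-1}\phi(t)\,dt$ is finite. If $\lambda=1$, this supremum is infinite and $-\log\phi(t)\sim(\omega_pt)^\alpha$ as $t\to\infty$. In either case $\phi$ determines $\alpha$.

Hence $\phi$ determines the last fraction, which is analytic for $\operatorname{Re}z>0$. Its smallest positive zero is $1/\lambda$, and it has none if $\lambda=0$. So $\phi$ determines $\lambda$, and then the law of $\omega_p^\alpha V$. The essential infimum of this law is $\omega_p^\alpha$.

*Necessity.* We first show that, for every $\epsilon>0$,

$$\theta_\epsilon:=\liminf_{x\to\infty}\Pr\bigl(R(x)\le(1+\epsilon)x\bigr)>0. \tag{15}$$

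Suppose that the probability tends to zero along $x_k\to\infty$. Apply the Proposition to sizes with $c_N\sim x_k$. For $1<x<1+\epsilon$, property (3) gives $R(xc_N)=R(x_k)$ with probability tending to one. So $G(xt^\alpha)$ is constant for $x\in(1,1+\epsilon)$, for every $t$. Then $G$ is constant, a contradiction.

Now take any subsequence supplied by the Proposition. From $R(x)>x$ and (15),

$$x\Psi(t)\le-\log G(xt^\alpha)\le(1+\epsilon)x\Psi(t)-\log\theta_\epsilon .$$

Divide by $xt^\alpha$, let $x\to\infty$, and then let $\epsilon\to0$. We obtain

$$\frac{\Psi(t)}{t^\alpha}=\lim_{y\to\infty}\frac{-\log G(y)}{y},$$

and the right side does not depend on $t$. Thus $\Psi(t)=(\omega_pt)^\alpha$ for some $\omega_p>0$.

It follows that $R(xc_N)/c_N\Rightarrow xV$ for every $x>0$, where $\langle e^{-sV}\rangle=G(s/\omega_p^\alpha)$. By (15), $\operatorname{ess\,inf}V=1$. Lemma 1 then gives (14).

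By uniqueness, $\alpha$, $\lambda$, $\omega_p$ and the law of $V$ are the same for all such subsequences. The limits therefore hold along all sizes. Since $A_{N+1}/A_N\to1$ and $c_{N+1}/c_N\to1$, monotonicity gives (a), (b) and (c). ∎

The condition $A_{N+1}/A_N\to1$ cannot be dropped for general regions. Take $N_i=1$, boundaries at the powers of $2$, $\Pr(\beta_1=4^k)=2^{-k}$ for $k\ge1$, and $A_N=\nu_N^2$. Then

$$-\log\phi_N(t)\to\sum_{l\in\mathbb Z}2^{-l}(1-e^{-4^lt}),$$

although both (a) and (c) fail.

We now return to the setting of [1]. Let $B_\gamma$ have the beta distribution with parameters $(\gamma,1-\gamma)$, with $B_1=1$. Let $\Gamma_\gamma$ have the gamma distribution of shape $\gamma$, so that $\mathcal EB_\gamma\overset d=\Gamma_\gamma$.

**Corollary 1.** *For i.i.d. regions, a macroscopic response exists if and only if (a) and (b) hold and $\Xi(s)=1-\langle e^{-sM_1}\rangle$ is regularly varying at $0$ with index $\gamma\in(0,1]$. Then $V\overset d=1/B_\gamma$, and*

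$$\phi(t)=\Pr\bigl(\Gamma_\gamma>(\omega_pt)^\alpha H_\lambda\bigr), \tag{16}$$

*where the two variables are independent.*

*Proof.* The equivalence of (c) with the condition on $\Xi$ is the Dynkin–Lamperti theorem; we recall the argument to include $\gamma=1$. Summing over the last boundary not exceeding $\mathcal E/q$ gives

$$\langle e^{-sR(\mathcal E/q)}\rangle=1-\Xi(s)/\Xi(s+q).$$

Replace $(s,q)$ by $(\epsilon s,\epsilon q)$ and let $\epsilon\to0$. Under (c), the ratio has a limit in $(0,1)$ for all $s,q$, so $\Xi$ is regularly varying with positive index. Conversely, regular variation gives the limit

$$1-\bigl(s/(s+q)\bigr)^\gamma=\bigl\langle\exp\bigl(-s\mathcal E/(qB_\gamma)\bigr)\bigr\rangle ,$$

and the continuity theorem gives (c). Formula (16) follows from (14). ∎

Formula (16) holds for any regions with $V\overset d=1/B_\gamma$. Suppose also that $\lambda=\alpha$. Since $H_\alpha^{-1/\alpha}$ is positive $\alpha$-stable, the waiting time $\omega_p^{-1}(\Gamma_\gamma/H_\alpha)^{1/\alpha}$ has Laplace transform $(1+(s/\omega_p)^\alpha)^{-\gamma}$. This is the known derivation of (1) [3,4]. The uniqueness in Theorem 1 now makes every row of Table 1 an equivalence. In particular, the conditions of [1] are necessary up to slowly varying factors.

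**Table 1.** Necessary and sufficient conditions for the empirical responses, for arbitrary regions. The parameters $\alpha$ and $\gamma$ shown lie in $(0,1)$.

| Response | Index of the rates | Index of the cluster sizes | Limit of $R(x)/x$ |
|---|---|---|---|
| HN | $\alpha$ | $\alpha$ | $1/B_\gamma$ |
| CC | $\alpha$ | $\alpha$ | $1$ |
| CD | $1$ | $1$ | $1/B_\gamma$ |
| KWW | $\alpha$ | $1$ | $1$ |
| Debye | $1$ | $1$ | $1$ |

Jonscher's hypothesis states that the macroscopic energy criterion requires the same property at a lower level. In [1] it was checked for the four non-Debye schemes in the table. It holds for every i.i.d. scheme that has a response.

**Corollary 2.** *Suppose that the regions are i.i.d. and that a macroscopic response exists. Put $n=1-\alpha\gamma$. Then the limit in (2) holds both for the macroscopic susceptibility and for the susceptibility of a single region, whose rate is $\bar\beta=\beta_1+\dots+\beta_{M_1}$. When $\alpha=\gamma=1$, both ratios tend to infinity.*

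*Proof.* By (16), $1-\phi(t)\sim(\omega_pt)^{\alpha\gamma}/\Gamma(1+\lambda\gamma)$ as $t\to0$. Also $1-\langle e^{-t\bar\beta}\rangle=\Xi(\psi(t))$. Both functions are regularly varying at $0$ with index $\alpha\gamma$. For either rate $X$, Karamata's theorem shows that

$$Q(s)=\Bigl\langle\frac X{X+s}\Bigr\rangle=\int_0^\infty se^{-st}\bigl(1-\langle e^{-tX}\rangle\bigr)dt$$

is regularly varying at infinity with index $-\alpha\gamma$. The functions $Q(\omega z)/Q(\omega)$ are analytic and locally uniformly bounded off the nonpositive real axis. By Vitali's theorem they converge there to $z^{-\alpha\gamma}$. The susceptibility is proportional to $Q(i\omega)$, so $z=i$ gives the result. ∎

Some materials have a long-time exponent $m$ smaller than $1-n$. Stanislavsky and Weron [6] note that their stochastic scenarios do not give the HN function with $\gamma>1$, which fits such data. Within the present scheme the obstruction is general.

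**Corollary 3.** *For arbitrary regions, suppose that a macroscopic response satisfies $1-\phi(t)\asymp t^{1-n}$ as $t\to0$ and $\phi(t)\asymp t^{-m}$ as $t\to\infty$. Then $1-n\le\alpha\le m$. Moreover, no response is an HN function with $\gamma>1$.*

*Proof.* Since $V\ge1$, we have $\phi(t)\le\langle\exp(-(\omega_pt)^\alpha H_\lambda)\rangle$. Hence $1-\phi(t)\ge\mathrm{const}\cdot t^\alpha$ for $t\le1$. Lemma 1 gives $\Pr(H_\lambda\le x)\le2x$, so also $\phi(t)\le2(\omega_pt)^{-\alpha}$. These bounds give $1-n\le\alpha\le m$.

An HN function with parameters $\alpha_0<1$ and $\gamma>1$ has $m=\alpha_0<\alpha_0\gamma=1-n$. If $\alpha_0=1$, it has $1-\phi(t)\asymp t^\gamma$, which violates the first bound. ∎

Flat loss, on the other hand, does occur. Take rates and cluster sizes with finite means. By Theorem 1, the regions can be chosen so that $\log V$ has the decreasing density $(1+z)^{-2}$ on $(0,\infty)$. Then

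$$\chi''(\omega)\propto\int_0^\infty\frac{(1+z)^{-2}\,dz}{2\cosh\bigl(z-\log(\omega/\omega_p)\bigr)}\sim\frac{\pi}{2\log^2\omega}\qquad(\omega\to\infty).$$

This slowly varying loss realises the limiting case $n=1$ discussed in [1]. By Corollary 2, no i.i.d. regions produce it.

## 5. Conclusions

In the correlated-cluster scheme, scaling of the inputs need not be postulated. It follows from the existence of a response of the large system:

(i) At the microscopic level, the rates and the cluster sizes must each have a regularly varying Laplace exponent. No arrangement of the regions can compensate for a failure of either.

(ii) At the mesoscopic level, the relative overshoot $R(x)/x$ must have a limit law. Nothing else about the dependence between regions affects the response.

(iii) At the macroscopic level, the responses are exactly the functions (14) with $V=e^{UD}$. Each determines its own scaling data, so each empirical law in Table 1 has exactly one origin.

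The theorem retains the mutual independence of the three sequences and the i.i.d. assumption on the rates and cluster sizes. It does not treat the undershooting rule of [5]. Corollary 3 shows that some such change of the scheme is unavoidable if the atypical responses are to be obtained.

## References

[1] A. K. Jonscher, A. Jurlewicz and K. Weron, Stochastic schemes of dielectric relaxation in correlated-cluster systems, *Contemp. Phys.* **44** (2003) 329; arXiv:cond-mat/0210481.

[2] K. Weron, A. Jurlewicz and A. K. Jonscher, Energy criterion in interacting cluster systems, *IEEE Trans. Dielectr. Electr. Insul.* **8** (2001) 352.

[3] A. Jurlewicz and K. Weron, Relaxation of dynamically correlated clusters, *J. Non-Cryst. Solids* **305** (2002) 112.

[4] A. Jurlewicz, Stochastic foundations of the universal dielectric response, *Appl. Math. (Warsaw)* **30** (2003) 325.

[5] K. Weron, A. Jurlewicz, M. Magdziarz, A. Weron and J. Trzmiel, Overshooting and undershooting subordination scenario for fractional two-power-law relaxation responses, *Phys. Rev. E* **81** (2010) 041123.

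[6] A. Stanislavsky and K. Weron, Stochastic tools hidden behind the empirical dielectric relaxation laws, *Rep. Prog. Phys.* **80** (2017) 036001; arXiv:1703.06138.

[7] K. Górska, A. Horzela and K. A. Penson, The Havriliak–Negami and Jurlewicz–Weron–Stanislavsky relaxation models revisited: memory functions based study, arXiv:2307.16202.

[8] D. A. Darling and M. Kac, On occupation times for Markoff processes, *Trans. Amer. Math. Soc.* **84** (1957) 444.

[9] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[10] B. V. Gnedenko and V. Yu. Korolev, *Random Summation: Limit Theorems and Applications*, CRC Press, 1996.

[11] V. Yu. Korolev and A. I. Zeifman, On convergence of the distributions of random sequences with independent random indexes to variance-mean mixtures, arXiv:1410.1022.

[12] J. Pitman and M. Yor, Random discrete distributions derived from self-similar random sets, *Electron. J. Probab.* **1** (1996), paper 4.

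[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.

[15] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
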